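\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sss}{\mathfrak{s}}

\begin{document}

\title{A short proof of blow-up and global existence for the porous medium equation with reaction and slowly decaying density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the global existence and blow-up theorems of Meglioli and Punzo, with their pointwise bounds, for the equation $\rho u_t=\Delta(u^m)+\rho u^p$, where $\rho$ is comparable to $|x|^{-q}$ at infinity and $0\le q<2$. One identity, valid in the whole space, gives both global existence for small data and blow-up for large data. Blow-up of all nontrivial solutions follows from the latter when $p<m$, and from Kaplan's method when $m\le p<m+\frac{2-q}{N-q}$. Two of the original hypotheses turn out to be unnecessary: the restriction on the oscillation of $|x|^q\rho(x)$ and the smallness of $q$.
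\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\rho(x)u_t=\Delta(u^m)+\rho(x)u^p&\text{in }\R^N\times(0,\tau),\\
u=u_0&\text{in }\R^N\times\{0\},
\end{cases}
\end{equation}
with $m>1$, $p>1$ and $N\ge3$. We fix $q\in[0,2)$ and write
\[
b:=2-q,\qquad h(x):=\max\{1,|x|\}^{-q}.
\]
The standing hypothesis is
\begin{equation}\tag{$H$}\label{H}
\begin{cases}
\text{(i)}\ \ \rho\in C(\R^N);\\
\text{(ii)}\ \ k_1\rho\le h\le k_2\rho\ \text{ in }\R^N,\text{ for some constants }0<k_1\le k_2;\\
\text{(iii)}\ \ u_0\in L^\infty(\R^N),\ u_0\ge0.
\end{cases}
\end{equation}
This is the setting of Meglioli and Punzo \cite{MP}, including their convention that the same constants $k_1,k_2$ serve inside and outside the unit ball.

For $\rho\equiv1$, all nontrivial solutions blow up if $p<m+\frac2N$, while small data give global solutions if $p>m+\frac2N$. This is proved in \cite{SGKM} by comparison with functions of Barenblatt type. Martynenko and Tedeev \cite{MT} showed that for $\rho=|x|^{-q}$ the threshold becomes
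\[
p_c:=m+\frac{b}{N-q}.
\]
They use energy estimates for existence, and a test function argument for the blow-up of a local integral of the solution. Grillo, Meglioli and Punzo \cite{GMP} obtained global solutions for any bounded continuous density and $p>m+\frac2N$, through the Sobolev inequality and smoothing estimates.

The work closest to ours is \cite{MP}, where solutions are bounded pointwise by explicit barriers. Put $\kappa:=k_2/k_1$. The two exponents of that paper can be written as
\begin{equation}\label{old}
\overline p=m+\frac{\kappa b}{N-q-\frac{b(\kappa-1)}{m-1}},\qquad
\underline p=m+\frac{\kappa^{-1}b}{N-q+\frac{b(1-\kappa^{-1})}{m-1}}.
\end{equation}
It is proved there that small compactly supported data give global solutions for $p>\overline p$, provided that the denominator in $\overline p$ is positive, that is,
\begin{equation}\label{osc}
\kappa<m+\frac{(m-1)(N-2)}{b}.
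\end{equation}
It is also proved that large data blow up for every $p>1$. Finally, all nontrivial, sufficiently regular data blow up if $p<m$, or if $m\le p<\underline p$ and $q$ is small. The authors ask whether the smallness of $q$ is needed.

\subsection{Outline of our results}

We prove the four theorems of \cite{MP} in the following form.
\begin{itemize}
\item (Theorem \ref{T1}.) Small compactly supported data give global solutions, which obey the upper bound of \cite{MP}, as soon as
\[
p>p^*:=m+\frac{\kappa b}{N-q}.
\]
Condition \eqref{osc} is not required. When it holds, $p^*\le\overline p$, with equality only if $k_1=k_2$.
\item (Theorem \ref{T2}.) For every $p>1$, large data blow up, with the lower bound of \cite{MP}.
\item (Theorems \ref{T3} and \ref{T4}.) Nontrivial continuous data blow up if $1<p<p_c$, for every $q\in[0,2)$. Since $\underline p\le p_c$, the smallness of $q$ is not needed.
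\end{itemize}
We do not decide whether small data give global solutions for $p_c\le p\le p^*$.

In \cite{MP} each barrier is differentiated twice, separately inside and outside the unit ball. The resulting terms are estimated one by one, the pieces are glued along the unit sphere and along the free boundary, and a system of inequalities for the parameters is solved. This is done for three families of barriers.

We keep the two barriers that appear in the statements, but we do not expand their Laplacians. Each is built from a function $\Phi(x)$, and its flux $\nabla w^m$ is a time-dependent multiple of $w\nabla\Phi$. This is Darcy's law, familiar from the pressure formulation of the porous medium equation \cite{V}. Taking the divergence gives an identity with just two terms (Lemma \ref{L}), one governed by $\Delta\Phi$ and the other by $|\nabla\Phi|^2/\Phi$. It holds in the whole space, so nothing has to be glued, and the admissible parameters can be read off from it. Since $\rho$ is estimated only after the terms have been combined, the exponent improves as well.

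The third family of barriers is not needed at all. We replace it by the averaging argument of Kaplan \cite{K}. That method is classical; see \cite{Q,IL} for related arguments for the porous medium equation with a weighted source.

Section \ref{S2} contains the statements. Section \ref{S3} recalls the standard existence and comparison results and proves the identity. The theorems are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. No result of \cite{MP} is used.

\section{Statements of the main results}\label{S2}

From now on $u$ is the solution of \eqref{P} and $S\in(0,+\infty]$ is its maximal existence time (see Proposition \ref{ex}). If $S<+\infty$, then $u$ \emph{blows up}, in the sense that
\begin{equation}\label{bu}
\|u(t)\|_\infty\to+\infty\quad\text{as }t\to S^-.
\end{equation}
Inequalities between functions are meant almost everywhere. Given $C>0$ and $a>0$, we always write
\[
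\mu:=\frac m{m-1}\,\frac{C^{m-1}}a .
\]
The barriers are built from the two functions
\[
\rr(x):=\begin{cases}|x|^b&\text{if }|x|\ge1,\\[2pt] \frac{b|x|^2+2-b}{2}&\text{if }|x|<1,\end{cases}
\qquad
\sss(x):=\begin{cases}|x|^b&\text{if }|x|\ge1,\\[2pt] |x|^2&\text{if }|x|<1.\end{cases}
\]

\begin{theorem}\label{T1}
Assume \eqref{H} and $p>p^*$. If $u_0$ has compact support and is small enough, then $u$ is global and bounded.

More precisely, let
\begin{equation}\label{al}
\frac1{p-1}\le\alpha<\frac1{p^*-1},\qquad \beta=1-\alpha(m-1).
\end{equation}
There exist $0<\omega_0<\omega_1$ such that
\begin{equation}\label{c1}
\frac{\alpha+C^{p-1}}{k_1b(N-q)}\le\mu\le\frac{\beta}{k_2b^2}
\end{equation}
whenever $C$ is small enough and $\omega_0\le C^{m-1}/a\le\omega_1$. For any $C,a$ satisfying \eqref{c1} and any $T\ge1$, set
\[
\overline w(x,t):=C(T+t)^{-\alpha}\left[1-\frac{\rr(x)}a(T+t)^{-\beta}\right]_+^{\frac1{m-1}}.
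\]
If $u_0\le\overline w(\cdot,0)$, then $S=+\infty$ and $u\le\overline w$ in $\R^N\times(0,+\infty)$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} contains \cite[Theorem 2.1]{MP}, for all the parameters allowed there. These are specified in \cite[Remark 4.2]{MP}, which requires, among other things,
\[
k_2b^2\mu\le\beta,\qquad b\mu\left[k_1(N-q)-\frac{b(k_2-k_1)}{m-1}\right]\ge\alpha+C^{p-1}.
\]
These inequalities imply \eqref{c1}, which in turn forces $\alpha<1/(p^*-1)$. Our $\rr$ is the function used in the proof in \cite{MP}; the formula preceding the statement there is misprinted for $|x|<1$.
\end{remark}

The second theorem deals with large data.

\begin{theorem}\label{T2}
Assume \eqref{H}. Let $C$ and $a$ be chosen as follows.
\begin{itemize}
\item[(a)] If $p>m$, let $a\ge1$ and let $C$ be large enough, independently of $a$.
\item[(b)] If $1<p\le m$, let $C^{m-1}/a$ be large enough, and then let $a$ be large enough.
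\end{itemize}
For any $T>0$ set
\[
\underline w(x,t):=C(T-t)^{-\frac1{p-1}}\left[1-\frac{\sss(x)}a(T-t)^{\frac{m-p}{p-1}}\right]_+^{\frac1{m-1}}.
\]
If $u_0\ge\underline w(\cdot,0)$, then $u$ blows up at a time $S\le T$, and $u\ge\underline w$ in $\R^N\times(0,S)$.
\end{theorem}

This is \cite[Theorem 2.4]{MP}. A single explicit condition on $C$ and $a$, valid for all $p>1$, is given in \eqref{c2}.

\subsection{Blow-up for any nontrivial initial datum}

Hypothesis \eqref{H} is preserved by translations, up to a change of $k_1$ and $k_2$. Hence, if $u_0\not\equiv0$ is continuous, the origin can be placed at a point where $u_0$ is positive.

\begin{theorem}\label{T3}
Assume \eqref{H}, $1<p<m$, $u_0\in C(\R^N)$ and $u_0\not\equiv0$. Then $u$ blows up in finite time. More precisely, choose the origin so that $u_0(0)>0$, and take $C,a$ as in Theorem \ref{T2}(b). For every sufficiently large $T$ we have $S\le T$ and $u\ge\underline w$ in $\R^N\times(0,S)$.
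\end{theorem}

\begin{theorem}\label{T4}
Assume \eqref{H}, $m\le p<p_c$ and $\|u_0\|_\infty>0$. Then $u$ blows up at a time $S\le t_1$, where $t_1<+\infty$ is given by \eqref{t1}.
\end{theorem}

\begin{remark}
Theorem \ref{T3} is \cite[Theorem 2.6]{MP}, where the same choice of origin is made in the proof. Theorem \ref{T4} implies \cite[Theorem 2.7]{MP}. That theorem asserts, for $m\le p<\underline p$ and small $q$, that there are large $t_1$ and $T$ such that $S\le t_1+T$ and, in case $S>t_1$, such that $u(\cdot,t)\ge\underline w(\cdot,t-t_1)$ for $t_1<t<S$. With our $t_1$, or any larger one, the case $S>t_1$ does not occur. The exponent $p_c$ is the one found in \cite{MT} for the densities $|x|^{-q}$ and $(1+|x|)^{-q}$.
\end{remark}

\section{Preliminaries}\label{S3}

We write $B_R=\{|x|<R\}$, and $c$ denotes positive constants that may change from line to line. Solutions are very weak, as in \cite{MP}.

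\begin{definition}\label{D}
Let $u\ge0$ be bounded in $\R^N\times(0,\tau')$ for each $\tau'<\tau$. We call $u$ a \emph{supersolution} with datum $u_0$ if
\[
-\int_0^\tau\!\!\int_{\R^N}\left(\rho u\varphi_t+u^m\Delta\varphi+\rho u^p\varphi\right)dx\,dt\ \ge\ \int_{\R^N}\rho u_0\varphi(\cdot,0)\,dx
\]
for all nonnegative $\varphi\in C_c^\infty(\R^N\times[0,\tau))$. A \emph{subsolution} satisfies the reverse inequality, and a \emph{solution} satisfies both.
\end{definition}

A solution has a representative that is weakly-$*$ continuous in time, with $u(0)=u_0$, and we always use it. For $\phi\in C_c^\infty(\R^N)$ the function $t\mapsto\int\rho u\phi\,dx$ is then locally Lipschitz, and
\begin{equation}\label{ode}
\frac d{dt}\int\rho u\phi\,dx=\int\left(u^m\Delta\phi+\rho u^p\phi\right)dx .
\end{equation}

The next two propositions are standard, and a reader who knows them can go directly to Lemma \ref{L}. We include proofs because $\rho$ is only continuous. The first uses the duality method of \cite{ACP,BCP}. Besides the maximum principle, we rely on the following classical fact \cite[Chapters IV and V]{LSU}. In a ball, with smooth compatible data, the Cauchy--Dirichlet problems for
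\[
\varphi_t=\sigma(x,t)\Delta\varphi+\chi(x,t)\qquad\text{and}\qquad v_t=\sigma(x)\Delta G(v)+f(v)
\]
have solutions that are smooth up to the boundary, if $\sigma,\chi,G,f$ are smooth, $\sigma$ and $G'$ lie between positive constants, and $f$ is bounded.

\begin{proposition}\label{cp}
Assume \eqref{H}. Let $v$ be a subsolution and $w$ a supersolution on $(0,\tau)$, with data $v_0\le w_0$. Then $v\le w$.
\end{proposition}

\begin{proof}
We may suppose that $\tau$ is finite and that $v,w$ are bounded. Put $z=v-w$. Then $v^m-w^m=\rho\sigma z$ with $0\le\sigma\le c(1+|x|^2)$, and $v^p-w^p\le Lz_+$ with $L>0$. So, for nonnegative test functions $\varphi$,
\begin{equation}\label{diff}
-\iint\rho z(\varphi_t+\sigma\Delta\varphi)\le L\iint\rho z_+\varphi .
\end{equation}
Let $D=B_R\times(0,\tau)$. Mollifying $\sigma$ and adding $1/n$, we get smooth $\sigma_n$ with $\|\sigma_n-\sigma\|_{L^2(D)}\le c_R/n$ and $1/n\le\sigma_n\le c(1+|x|^2)$. For a large $M$, independent of $n$ and $R$, the function $\Psi=e^{-Mt}(1+|x|^2)^{-N}$ satisfies $\Psi_t+\sigma_n\Delta\Psi\le-2L\Psi$.

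Take $\chi\in C_c^\infty(B_{R/2}\times(0,\tau))$ with $0\le\chi\le2L\Psi$. Solve $\varphi_t+\sigma_n\Delta\varphi=-\chi$ in $D$, with $\varphi=0$ for $|x|=R$ and for $t=\tau$. The maximum principle gives $0\le\varphi\le\Psi$. In the annulus $R/2<|x|<R$ it then bounds $\varphi$ by the harmonic function $(R/2)^{-2N}\big((R/|x|)^{N-2}-1\big)$, so $|\nabla\varphi|\le cR^{-2N-1}$ on $\partial B_R$. Multiplying the equation by $\Delta\varphi$ gives
\[
\iint_D\sigma_n|\Delta\varphi|^2\le-\iint_D\varphi\Delta\chi\le\|\Delta\chi\|_{L^1},
\]
so $\|\Delta\varphi\|_{L^2(D)}=O(\sqrt n)$.

Extend $\varphi$ by zero. This adds to $\Delta\varphi$ a measure on $\partial B_R$ with density $|\nabla\varphi|$. We mollify the extension in $x$, insert it in \eqref{diff} and remove the mollification. Since $\rho z$ and $\rho\sigma z$ are bounded, we obtain
\[
\iint\rho z\chi\le L\iint\rho z_+\Psi+c\,\|\sigma_n-\sigma\|_{L^2(D)}\|\Delta\varphi\|_{L^2(D)}+cR^{-N-2}.
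\]
Let $n\to\infty$, then $R\to\infty$, and finally $\chi\to2L\Psi\mathbf 1_{\{z>0\}}$ almost everywhere. We find $2\iint\rho z_+\Psi\le\iint\rho z_+\Psi<\infty$, whence $z_+=0$.
\end{proof}

\begin{proposition}\label{ex}
Assume \eqref{H}. Problem \eqref{P} has a unique solution on a maximal interval $(0,S)$. If $S<+\infty$, then \eqref{bu} holds.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{cp}. Let $M>\|u_0\|_\infty$, and let $y$ solve $y'=y^p$, $y(0)=M$ on $[0,\tau_M)$, where $\tau_M=M^{1-p}/(p-1)$. Take smooth positive $\rho_n\to\rho$ locally uniformly. Take smooth $u_{0n}\to u_0$ almost everywhere, with $1/n\le u_{0n}\le M$ and $u_{0n}=1/n$ near $\partial B_n$. Consider
\[
\rho_n\partial_tu_n=\Delta u_n^m+\rho_n(u_n^p-n^{-p})\quad\text{in }B_n\times(0,\tau_M),
\]
with initial value $u_{0n}$ and lateral value $1/n$. The a priori bounds $1/n\le u_n\le y$ make this problem nondegenerate, so it has a smooth solution.

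Let $\xi\in C_c^\infty(\R^N\times(0,\tau_M))$. Multiplying the equation by $\xi^2u_n^m$ bounds $\nabla u_n^m$ in $L^2_{\rm loc}$. Multiplying it by $\xi^2\partial_tu_n^m$ then bounds $\partial_tu_n^m$ in $L^2_{\rm loc}$, because $\partial_tu_n\,\partial_tu_n^m\ge(\partial_tu_n^m)^2/(my^{m-1})$. By Rellich's theorem a subsequence of $u_n$ converges almost everywhere. By dominated convergence the limit is a solution on $(0,\tau_M)$.

The construction can be restarted from $u(t)$ at any time $t<S$. Hence $(p-1)(S-t)\|u(t)\|_\infty^{p-1}\ge1$ if $S$ is finite.
\end{proof}

The following identity is the only computation with barriers that we need.

\begin{lemma}\label{L}
Let $\Phi\in\{\rr,\sss\}$, let $C,a,T,\alpha>0$ and let $\beta=1-\alpha(m-1)$. For $\theta=T\pm t>0$ set
\[
F=\left[1-\frac{\Phi(x)}a\,\theta^{-\beta}\right]_+,\qquad w=C\theta^{-\alpha}F^{\frac1{m-1}} .
\]
Put $g=\dfrac{\theta^{-\beta}w}{(m-1)aF}$ where $F>0$, and $g=0$ elsewhere. Then, in the sense of measures,
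\begin{equation}\label{id}
\theta\left(\rho w_t-\Delta w^m\right)=w\left(\mu\Delta\Phi\mp\alpha\rho\right)+g\left(\pm\beta\rho\Phi-\mu|\nabla\Phi|^2\right).
\end{equation}
If the right-hand side is at least (at most) $\theta\rho w^p$, then $w$ is a supersolution (subsolution) with datum $w(\cdot,0)$.
\end{lemma}

\begin{proof}
The function $F^{1/(m-1)}$ is continuous and bounded. In each of the variables $|x|$ and $t$ it is monotone, and of class $C^1$ except at finitely many points. So $w\in W^{1,1}_{\rm loc}$ up to $t=0$, and its weak derivatives are the pointwise ones. Using $\alpha(m-1)+\beta=1$ for the last formula, we find
\[
\pm\theta w_t=-\alpha w+\beta\Phi g,\qquad \nabla w=-g\nabla\Phi,\qquad \theta\,\nabla w^m=-\mu w\nabla\Phi .
\]
The function $\Phi$ is locally Lipschitz and $\Delta\Phi$ is a locally finite measure. As $w$ is continuous, the product rule holds for $w\nabla\Phi$ (mollify $w$). Thus
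\[
-\theta\Delta w^m=\mu w\Delta\Phi-\mu g|\nabla\Phi|^2,
\]
and \eqref{id} follows. The last assertion is an integration by parts.
\end{proof}

\section{Global existence: proofs}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\rr$ is of class $C^1$. For $|x|>1$ we have $\Delta\rr=b(N-q)h$ and $|\nabla\rr|^2=b^2h\rr$. For $|x|<1$ we have $\Delta\rr=bN$ and $|\nabla\rr|^2=b^2|x|^2\le b^2\rr$. So, by \eqref{H} and \eqref{c1},
\[
\mu\Delta\rr\ge\mu k_1b(N-q)\rho\ge(\alpha+C^{p-1})\rho,\qquad
\mu|\nabla\rr|^2\le\mu k_2b^2\rho\,\rr\le\beta\rho\,\rr
\]
in $\R^N$. Identity \eqref{id} with $\theta=T+t$ now gives
\[
\theta\left(\rho\overline w_t-\Delta\overline w^m\right)\ge C^{p-1}\rho\overline w\ge\theta\rho\overline w^p,
\]
where the last step uses $\overline w\le C\theta^{-\alpha}$, $\theta\ge1$ and $\alpha(p-1)\ge1$. Hence $\overline w$ is a supersolution. By Proposition \ref{cp}, $u\le\overline w\le C$, and so $S=+\infty$.

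It remains to check the claims about the parameters. By \eqref{al},
\[
\frac\beta\alpha=\frac1\alpha-(m-1)>p^*-m=\frac{k_2b^2}{k_1b(N-q)} .
\]
So \eqref{c1} defines an interval of positive length for some $C=C_0>0$, and that interval is admissible for all $C\le C_0$. This gives $\omega_0$ and $\omega_1$. Finally, $\beta>0$, so for large $T$ the function $\overline w(\cdot,0)$ has a positive minimum on any given compact set. It therefore lies above all sufficiently small data supported in that set.
\end{proof}

\section{Blow-up: proofs}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Across $|x|=1$ the radial derivative of $\sss$ passes from $2$ to $b\le2$, so the singular part of $\Delta\sss$ is nonpositive. Therefore
\[
\Delta\sss\le2Nh\le2Nk_2\rho,\qquad|\nabla\sss|^2\ge b^2h\sss\ge k_1b^2\rho\,\sss\qquad\text{in }\R^N.
\]
Apply Lemma \ref{L} with $\Phi=\sss$, $\theta=T-t$, $\alpha=\frac1{p-1}$ and $\beta=\frac{p-m}{p-1}$, and put
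\[
P:=\alpha+2Nk_2\mu,\qquad Q:=\frac{\beta+k_1b^2\mu}{m-1},\qquad\gamma:=\frac{p-1}{m-1}.
\]
The right-hand side of \eqref{id} vanishes where $F=0$. Where $F>0$ we have $(m-1)\sss g=\underline w(1-F)/F$, and so
\[
\theta\left(\rho\underline w_t-\Delta\underline w^m-\rho\underline w^p\right)\le\rho\underline w\left(P-Q\,\frac{1-F}F-C^{p-1}F^\gamma\right).
\]
Suppose that
\begin{equation}\label{c2}
Q>0,\qquad C^{p-1}\ge P\left(1+P/Q\right)^\gamma .
\end{equation}
If $F\le Q/(P+Q)$, then $Q(1-F)/F\ge P$. Otherwise $C^{p-1}F^\gamma\ge P$. So $\underline w$ is a subsolution, and $u\ge\underline w$ for $t<\min\{S,T\}$ by Proposition \ref{cp}. Since $\|\underline w(t)\|_\infty=C(T-t)^{-\alpha}$, it follows that $S\le T$.

To verify \eqref{c2}, let $\mu_0=0$ if $p>m$; otherwise fix $\mu_0$ with $\beta+k_1b^2\mu_0>0$. For $\mu\ge\mu_0$, $Q$ is positive and $P/Q$ is bounded. Thus \eqref{c2} holds once $C^{p-1}\ge c(1+\mu)$, with $c$ independent of $C$, $a$ and $T$. In case (a) this is true for large $C$, because $\mu\le\frac m{m-1}C^{m-1}$ and $p>m$. In case (b) it is true for any $\mu\ge\mu_0$ and large $a$, because $C^{p-1}=(\frac{m-1}ma\mu)^\gamma$.
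\end{proof}

\section{Blow-up for any nontrivial initial datum: proofs}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $\underline w(\cdot,0)$ has maximum $CT^{-1/(p-1)}$ and is supported in $\{\sss\le aT^{(p-m)/(p-1)}\}$. As $T\to\infty$ the maximum tends to zero and, since $p<m$, the support shrinks to the origin. Hence $\underline w(\cdot,0)\le u_0$ for all large $T$, and Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\phi(x)=e^{-1/(1-|x|^2)}$ in $B_1$, and $\phi=0$ elsewhere. Since $\Delta\phi/\phi\to+\infty$ as $|x|\to1^-$, there is $\lambda>0$ with $\Delta\phi\ge-\lambda\phi$. For $R\ge1$ put $\phi_R(x)=\phi(x/R)$. In $B_R$ we have $R^{-q}\le h\le k_2\rho$, and so
\[
\Delta\phi_R\ge-\Lambda\rho\phi_R,\qquad\Lambda:=\lambda k_2R^{-b}.
\]
Let $\nu$ be the probability measure proportional to $\rho\phi_R\,dx$, and set
\[
J(t)=\int u(t)\,d\nu,\qquad Y(t)=\left(\int u(t)^p\,d\nu\right)^{1/p}\ge J(t).
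\]
Since $m\le p$, formula \eqref{ode} and H\"older's inequality give
\begin{equation}\label{kap}
J'\ge\int u^p\,d\nu-\Lambda\int u^m\,d\nu\ge Y^p-\Lambda Y^m\quad\text{a.e. in }(0,S).
\end{equation}

The integral $\int\rho u_0\phi_R\,dx$ is nondecreasing in $R$ and eventually positive, while $\int\rho\phi_R\,dx\le cR^{N-q}$. So $J(0)\ge cR^{-(N-q)}$ for large $R$. The assumption $p<p_c$ says that $(p-m)(N-q)<b$. We can therefore fix $R$ such that $J(0)>0$ and $J(0)^{p-m}>2\Lambda$.

As long as $J>0$ and $J^{p-m}>2\Lambda$, inequality \eqref{kap} yields $J'\ge\frac12Y^p\ge\frac12J^p$. Thus $J$ increases, and both conditions persist on $[0,S)$. Integrating, we get $0<J(t)^{1-p}\le J(0)^{1-p}-\frac{p-1}2t$ for $t<S$. Hence
\begin{equation}\label{t1}
S\le t_1:=\frac2{p-1}\,J(0)^{1-p},
\end{equation}
and $u$ blows up by Proposition \ref{ex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} D.~Aronson, M.~G.~Crandall, L.~A.~Peletier, \emph{Stabilization of solutions of a degenerate nonlinear diffusion problem}, Nonlinear Anal. 6 (1982), 1001--1022.

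\bibitem{BCP} P.~B\'enilan, M.~G.~Crandall, M.~Pierre, \emph{Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. 33 (1984), 51--87.

\bibitem{GMP} G.~Grillo, G.~Meglioli, F.~Punzo, \emph{Global existence of solutions and smoothing effects for classes of reaction-diffusion equations on manifolds}, J. Evol. Equ. 21 (2021); arXiv:2012.02084.

\bibitem{IL} R.~G.~Iagar, Ph.~Lauren\c{c}ot, \emph{A parabolic Hardy--H\'enon equation with quasilinear degenerate diffusion}, arXiv:2503.03343.

\bibitem{K} S.~Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, Providence, 1968.

\bibitem{MT} A.~V.~Martynenko, A.~F.~Tedeev, \emph{On the behavior of solutions to the Cauchy problem for a degenerate parabolic equation with inhomogeneous density and a source}, Zh. Vychisl. Mat. Mat. Fiz. 48 (2008), 1214--1229.

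\bibitem{MP} G.~Meglioli, F.~Punzo, \emph{Blow-up and global existence for solutions to the porous medium equation with reaction and slowly decaying density}, J. Differential Equations 269 (2020), 8918--8958; arXiv:1911.06043. Statement numbers refer to the arXiv version.

\bibitem{Q} Y.-W.~Qi, \emph{The critical exponents of parabolic equations and blow-up in $\R^n$}, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 123--136.

\bibitem{SGKM} A.~A.~Samarskii, V.~A.~Galaktionov, S.~P.~Kurdyumov, A.~P.~Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, Berlin, 1995.

\bibitem{V} J.~L.~V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
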